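\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\pres}{\trianglelefteq}
\newcommand{\qvdash}{\mathrel{{?}{\vdash}}}
\newcommand{\coh}{\mathsf{COH}}
\newcommand{\emo}{\mathsf{EM}}
\newcommand{\wkl}{\mathsf{WKL}_0}
\renewcommand{\setminus}{\smallsetminus}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Controlling iterated jumps by deciding the first jump in a generic order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Patey proved two conjectures of Wang by showing that cohesiveness and the
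Erd\H{o}s-Moser theorem admit preservation of the arithmetic hierarchy.
His proof builds, for each of the two principles, a special notion of forcing
with a forcing relation at every level of the hierarchy.

We give a short, self-contained proof in which the Mathias conditions only
ever decide $\Sigma^0_1$ formulas. We run the usual first-jump construction,
and let a Cohen generic function choose the order in which the formulas are
decided. One construction handles both principles, and the same device turns
the proof of the low basis theorem into a proof of Wang's preservation theorem
for weak K\"onig's lemma.
\end{abstract}

\maketitle

\section{Introduction}

A first-jump construction builds a set $G$ by deciding the $\Sigma^0_1$ facts
about $G$ one at a time. The order in which these facts are considered is
normally fixed in advance and plays no role. We show that a generic choice of
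this order gives control over all the finite jumps of~$G$.

\subsection{Reverse mathematics}

Reverse mathematics compares theorems by the set existence axioms needed to
prove them; see Simpson~\cite{Simpson}. Many of these theorems can be read as
problems, with instances and solutions, and are separated by finding some
weakness that the solutions to one problem can retain while the solutions to
another cannot. We consider two consequences of Ramsey's theorem for pairs:
the cohesiveness principle ($\coh$) and the Erd\H{o}s-Moser theorem ($\emo$).
Both are recalled in Section~\ref{sec:em}.

\subsection{Preservation of the arithmetic hierarchy}

The weakness studied here, which is due to Wang~\cite{Wang}, is the inability
to shorten an arithmetic definition. Call a set \emph{properly} $\Sigma^0_n$
if it is $\Sigma^0_n$ but not $\Pi^0_n$, and dually for $\Pi^0_n$. Call it
\emph{properly} $\Delta^0_{n+1}$ if it is $\Delta^0_{n+1}$ but neither
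$\Sigma^0_n$ nor $\Pi^0_n$.

\begin{definition}[Preservation]
We say that $G$ \emph{preserves the arithmetic hierarchy relative to $Z$} when,
for all $n \geq 1$ and all $\Xi \in \{\Sigma^0_n, \Pi^0_n, \Delta^0_{n+1}\}$,
the sets which are properly $\Xi$ relative to $Z$ remain properly $\Xi$
relative to $Z \oplus G$. A problem \emph{admits preservation of the arithmetic
hierarchy} when, for all~$Z$, each $Z$-computable instance has such a
solution~$G$.
\end{definition}

Wang established this property for weak K\"onig's lemma ($\wkl$) and
conjectured it for $\coh$ and $\emo$. The conjectures were settled by
Patey~\cite{Patey}, whose main theorem we reprove.

\begin{theorem}[Patey~\cite{Patey}]\label{thm:main}
Preservation of the arithmetic hierarchy holds for both $\coh$ and~$\emo$.
\end{theorem}

\subsection{Controlling iterated jumps}

The proof in~\cite{Patey} treats $\coh$ with Mathias conditions enriched by
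$\emptyset'$-primitive recursive trees. It then treats stable tournaments with
a second forcing, made of partition trees and promises. For each of the two, a
forcing relation is defined on all arithmetic formulas, and is shown to be
monotone, dense, sound and of the right complexity. Later work on iterated
jumps uses towers of Scott sets and partition regular
classes~\cite{MP,LM,LLM}. In this way, Levy Patey and Mimouni~\cite{LM} keep a
given set non-$\Sigma^0_n$ even when the tournament is not computable, a case
which we do not address.

Our starting point is the earlier work of Wang~\cite{Wang}. He proved that
$\coh$ and $\emo$ can keep countably many sets non-$\Sigma^0_1$. Separately, he
preserved the higher levels by combining the first-jump control of Cholak,
Jockusch and Slaman~\cite{CJS} with his theorem on $\wkl$ relativized to the
jump. The obstacle to doing both at once is that a diagonalization against a
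$\Sigma^0_1$ definition of a set $A$ depends on $A$, so it may leak information
into $G'$.

We observe that such a diagonalization consists only in \emph{choosing which
formula to decide next}. Let a function $g \in \omega^\omega$ make these
choices. Then $G'$ is computable from $g$ and a fixed oracle, while each
diagonalization is a dense open requirement on $g$. So we may take $g$ to be
Cohen generic, in which case it preserves the hierarchy over that oracle.

This observation is Theorem~\ref{thm:order}, and to our knowledge it is new.
The other ingredients are known, and are credited where they appear. We include
their proofs, so that we rely only on Post's theorem, compactness and the Baire
category theorem.

\subsection{Definitions and notation}

We write $\sigma \prec g$ when the string $\sigma \in \omega^{<\omega}$ is an
initial segment of $g \in \omega^\omega$, and $\sigma e$ for $\sigma$ followed
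by the integer $e$. The empty string is $\epsilon$. For sets of integers,
$E < Y$ means that all elements of $E$ lie below all elements of $Y$, and
$E \subseteq^* Y$ means that $E \setminus Y$ is finite. A \emph{class} is a
subset of $2^\omega$.

Throughout the paper, $\Acal$ is a fixed countable family of subsets of
$\omega$. We write
\[
X \pres Y
\]
if $X \leq_T Y$ and, for every $n \geq 1$, each member of $\Acal$ which is
$\Sigma^0_n(Y)$ is already $\Sigma^0_n(X)$. This relation is reflexive and
transitive. Post's theorem gives $\Sigma^0_n(X') = \Sigma^0_{n+1}(X)$, so
$X \pres Y$ implies $X' \pres Y'$.

\section{A generic order preserves the arithmetic hierarchy}\label{sec:order}

This section contains all the work on iterated jumps.

\subsection{Cohen generics}

The first lemma is the classical definability argument for Cohen forcing;
compare Wang~\cite[Proposition~3.1]{Wang}.

\begin{lemma}\label{lem:cohen}
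For every set $P$, comeager many $g \in \omega^\omega$ satisfy
$P \pres P \oplus g$.
\end{lemma}

\begin{proof}
We first show that for each $\Sigma^0_n(P)$ formula $\varphi(g,x)$, where
$n \geq 1$, there is a $\Sigma^0_n(P)$ relation $W$ such that, for comeager
many $g$ and all $x$,
\begin{equation}\label{eq:cohen}
\varphi(g,x) \iff (\exists \rho \prec g)\, W(\rho,x).
\end{equation}
For $n = 1$, this is the use principle. Suppose that
$\varphi = (\exists y)\neg\psi(g,x,y)$, where $\psi$ is $\Sigma^0_n(P)$, and let
$V$ be the relation given for $\psi$ by induction. Let $N(\rho,x,y)$ say that no
$\tau$ comparable with $\rho$ satisfies $V(\tau,x,y)$. This relation is
$\Pi^0_n(P)$. For fixed $x$ and $y$, no $g$ has both an initial segment
satisfying $V$ and one satisfying $N$, and the $g$ which have one or the other
form a dense open set. Hence $W(\rho,x) \equiv (\exists y) N(\rho,x,y)$ works
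for~$\varphi$.

Now fix $\varphi$ and $W$ as in~\eqref{eq:cohen}, and a set $A \in \Acal$ which
is not $\Sigma^0_n(P)$. Given a string $\sigma$, the set
\[
S = \{ x : W(\tau,x) \text{ for some } \tau \text{ comparable with } \sigma \}
\]
is $\Sigma^0_n(P)$, so it differs from $A$ at some $x$. If
$x \in S \setminus A$, as witnessed by $\tau$, then the right side
of~\eqref{eq:cohen} holds for all $g$ extending both $\sigma$ and $\tau$. If
$x \in A \setminus S$, then it fails for all $g$ extending $\sigma$. So the right
side does not define $A$ when $g$ lies in a certain dense open set. There are
only countably many pairs $(\varphi, A)$, and the lemma follows.
\end{proof}

\subsection{First-jump controls}

The next definition lists what a standard first-jump construction provides.
Following Monin and Patey~\cite{MP}, we call the relation $\qvdash$ a
\emph{forcing question}.

\begin{definition}[Control]\label{def:control}
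Let $Z$, $M$ and $P$ be sets. A \emph{$(Z,M,P)$-control} consists of a set
$\Pb \subseteq \omega$ of \emph{conditions}, a non-empty closed class $[c]$ for
each $c \in \Pb$, a relation $c \qvdash e$ on $\Pb \times \omega$, and an
operation $(c,e) \mapsto c * e$ from $\Pb \times \omega$ to $\Pb$, such that
\begin{itemize}
\item[(a)] $[c * e] \subseteq [c]$;
\item[(b)] for every $G \in [c * e]$, we have $e \in (Z \oplus G)'$ if and only
if $c \qvdash e$;
\item[(c)] $\qvdash$ and $*$ are the restrictions to $\Pb \times \omega$ of an
$M$-c.e.\ relation and of a partial $P$-computable function, respectively.
\end{itemize}
\end{definition}

The set $\Pb$ itself may be arbitrarily complex. Given a starting condition
$c$, define $c_\sigma$ for $\sigma \in \omega^{<\omega}$ by
\[
c_\epsilon = c, \qquad c_{\sigma e} = c_\sigma * e.
\]
For every $g \in \omega^\omega$, the class
$[c_g] = \bigcap_{\sigma \prec g} [c_\sigma]$ is non-empty, by~(a) and
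compactness. It is the outcome of the construction which decides the bits of
the jump in the order $g(0), g(1), \dots$

\subsection{Preserving the arithmetic hierarchy}

\begin{theorem}\label{thm:order}
Suppose that $Z \pres M$ and $M' \pres P$, and let $c$ be a condition of a
$(Z,M,P)$-control. Then comeager many $g \in \omega^\omega$ are onto and satisfy
$Z \pres Z \oplus G$ for every $G \in [c_g]$.
\end{theorem}

\begin{proof}
By clause~(b), whenever $\sigma e \prec g$ and $G \in [c_g]$,
\begin{equation}\label{eq:jump}
e \in (Z \oplus G)' \iff c_\sigma \qvdash e.
\end{equation}

\emph{The first level.} Let $A \in \Acal$ be a set which is not
$\Sigma^0_1(Z)$, and let $h$ be a total computable function. Since $Z \pres M$,
the set $A$ is not $M$-c.e. So for each string $\sigma$, it differs from the
$M$-c.e.\ set $\{ x : c_\sigma \qvdash h(x) \}$ at some~$x$. Put $e = h(x)$.
By~\eqref{eq:jump}, if $\sigma e \prec g$ and $G \in [c_g]$, then $h$ is not a
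many-one reduction of $A$ to $(Z \oplus G)'$. This therefore holds for a dense
open set of~$g$. There are countably many pairs $(A,h)$, so for comeager many
$g$ and all $G \in [c_g]$, each member of $\Acal$ which is
$\Sigma^0_1(Z \oplus G)$ is $\Sigma^0_1(Z)$.

\emph{The higher levels.} Comeager many $g$ are onto and, by
Lemma~\ref{lem:cohen}, satisfy $P \pres P \oplus g$. Fix such a $g$, and let
$G \in [c_g]$. Given $e$, the oracle $P \oplus g$ can find $\sigma$ with
$\sigma e \prec g$, compute $c_\sigma$, and decide whether
$c_\sigma \qvdash e$, since $M' \leq_T P$. By~\eqref{eq:jump} and the
hypotheses,
\[
(Z \oplus G)' \leq_T P \oplus g
\qquad\text{and}\qquad
Z' \pres M' \pres P \pres P \oplus g.
\]
Let $n \geq 1$. A member of $\Acal$ which is $\Sigma^0_{n+1}(Z \oplus G)$ is
thus $\Sigma^0_n(P \oplus g)$, hence $\Sigma^0_n(Z')$, that is,
$\Sigma^0_{n+1}(Z)$.
\end{proof}

Applied to the construction behind the low basis theorem of Jockusch and
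Soare~\cite{JS}, this yields Wang's theorem on $\wkl$.

\begin{corollary}[Wang~{\cite[Theorem~3.6]{Wang}}]\label{cor:wkl}
For every set $Z$, each non-empty $\Pi^0_1(Z)$ class has a member $G$ such that
$Z \pres Z \oplus G$.
\end{corollary}

\begin{proof}
The conditions are the indices $c$ of non-empty $\Pi^0_1(Z)$ classes $[c]$. Let
$c \qvdash e$ hold if the class $\{ G \in [c] : e \notin (Z \oplus G)' \}$ is
empty. By compactness, this relation is $Z$-c.e. Let $c * e$ be $c$ if
$c \qvdash e$, and an index of that class otherwise. This is a
$(Z,Z,Z')$-control, so Theorem~\ref{thm:order} applies.
\end{proof}

\section{Cohesiveness and the Erd\H{o}s-Moser theorem preserve the arithmetic
hierarchy}\label{sec:em}

It remains to exhibit a control which produces solutions to our two problems.

\begin{definition}[$\coh$ and $\emo$]
An instance of $\coh$ is a sequence of sets $\vec{R} = R_0, R_1, \dots$ Its
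solutions are the \emph{$\vec{R}$-cohesive} sets, that is, the infinite sets
$G$ such that, for each $e$, either $G \subseteq^* R_e$ or
$G \subseteq^* \omega \setminus R_e$.

An instance of $\emo$ is a \emph{tournament} $T$ on an infinite set
$D \subseteq \omega$, that is, an orientation of the complete graph on~$D$. We
write $T(x,y)$ when the edge goes from $x$ to $y$. A subset of $D$ is
\emph{transitive} if it contains no directed $3$-cycle. The solutions are the
infinite transitive sets.
\end{definition}

We solve an instance of each problem with a single set. The tournament is not
assumed to be stable.

\begin{theorem}\label{thm:both}
Let $\vec{R}$ be a uniformly $Z$-computable sequence of sets, and let $T$ be a
$Z$-computable tournament on an infinite set $D$. There is an infinite,
transitive, $\vec{R}$-cohesive set $G \subseteq D$ such that
$Z \pres Z \oplus G$.
\end{theorem}

Fix $Z$, $\vec{R}$ and $T$ from now on, and note that $D \leq_T T$. The control
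below is the first-jump control of Cholak, Jockusch and Slaman~\cite{CJS}, with
the combinatorics of $\emo$ from Lerman, Solomon and Towsner~\cite{LST} and
Patey~\cite{PateyDeg}. It usually works inside a Scott set with a low code. We
choose its oracles with Corollary~\ref{cor:wkl} instead.

\subsection{The oracles}

The first oracle codes a Scott set, which will contain the reservoirs. The
construction goes back to Scott~\cite{Scott}; see also~\cite{MP}. Given sets
$B_0, B_1, \dots$, let $Z_k = Z \oplus B_0 \oplus \dots \oplus B_{k-1}$, and let
$\Ical$ be the Turing ideal of the sets computable from some~$Z_k$.

\begin{lemma}\label{lem:scott}
There are sets $B_0, B_1, \dots$ such that $M = Z \oplus \bigoplus_j B_j$
satisfies $Z \pres M$ and, for every $X \in \Ical$, each non-empty
$\Pi^0_1(X)$ class contains some~$B_j$.
\end{lemma}

\begin{proof}
Let $S^Y_0, S^Y_1, \dots$ be binary trees, computable uniformly in the oracle
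$Y$ and the index, whose classes of paths are all the $\Pi^0_1(Y)$ classes. Use
a pairing function with $\langle e,k \rangle \geq k$. The sequences $(B_j)$ such
that, for all $e$, $k$ and $s$,
\[
S_e^{Z_k} \text{ has a node of length } s
\implies B_{\langle e,k \rangle} \uh s \in S_e^{Z_k}
\]
form a $\Pi^0_1(Z)$ class. This class is non-empty, since we can choose the
$B_j$ in turn. Indeed, for $j = \langle e,k \rangle$, the tree $S_e^{Z_k}$
depends only on earlier choices. Take for $B_j$ a path if this tree is
infinite, an extension of a longest node if it is finite and non-empty, and any
set otherwise. Now apply Corollary~\ref{cor:wkl}. Whenever $S_e^{Z_k}$ has a
path, $B_{\langle e,k \rangle}$ is one.
\end{proof}

Fix these sets $B_j$, together with $M$ and $\Ical$. The second oracle selects
infinite reservoirs, in the manner of Jockusch and Stephan~\cite{JSt}.

\begin{lemma}\label{lem:select}
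There is a set $P$ with $M' \pres P$ which, given indices of finitely many
$M$-computable sets that are not all finite, computes the index of an infinite
one among them.
\end{lemma}

\begin{proof}
Let $m_i \in \omega \cup \{\infty\}$ be the supremum of the $i$th $M$-c.e.\ set,
with $\sup \emptyset = 0$. The relation $m_i \leq m_j$ is $\Pi^0_2(M)$, that is,
$\Pi^0_1(M')$. So the sets $Q$ such that, for all $i$ and $j$,
\[
\langle i,j \rangle \in Q \implies m_i \leq m_j
\qquad\text{and}\qquad
\langle i,j \rangle \notin Q \implies m_j \leq m_i
\]
form a non-empty $\Pi^0_1(M')$ class. By Corollary~\ref{cor:wkl}, it has a
member $Q$ such that $P = M' \oplus Q$ satisfies $M' \pres P$. By successive
comparisons, $P$ finds in any finite list a set whose supremum is largest.
\end{proof}

Fix such a set $P$.

\subsection{Forcing conditions}

\begin{definition}
A \emph{condition} is a pair $(F,X)$ of subsets of $D$ such that $F$ is finite,
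$X$ is an infinite member of $\Ical$, $F < X$, and every $3$-cycle in
$F \cup X$ lies inside~$X$. It is coded by the canonical index of $F$ and an
index of $X$ as an $M$-computable set. We let $[F,X]$ be the class of all
transitive sets $G$ with $F \subseteq G \subseteq F \cup X$.
\end{definition}

The class $[F,X]$ is closed, and it contains $F \cup \{x\}$ for every
$x \in X$. We write $E \to Y$ if $T(x,y)$ holds for all $x \in E$ and
$y \in Y$. The following is a form of the extension lemma
of~\cite{PateyDeg}.

\begin{lemma}\label{lem:extend}
Let $(F,X)$ be a condition, let $E \subseteq X$ be finite and transitive, and
let $Y \subseteq X$ be an infinite member of $\Ical$ with $E < Y$. If $E \to Y$
or $Y \to E$, then $(F \cup E, Y)$ is a condition and
$[F \cup E, Y] \subseteq [F,X]$.
\end{lemma}

\begin{proof}
A $3$-cycle in $F \cup E \cup Y$ lies in $X$, hence in $E \cup Y$. It cannot
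meet both $E$ and $Y$, as all edges between them go the same way, and it cannot
lie in $E$. So it lies in $Y$. The inclusion is immediate.
\end{proof}

Taking $E = \emptyset$, we may always shrink $X$ to an infinite subset in
$\Ical$.

\subsection{The forcing question}

We use the standard $\Sigma^0_1$ question for $\emo$; compare Levy Patey and
Mimouni~\cite[Section~2.2]{LM}.

\begin{definition}
Let $c = (F,X)$ be a condition and let $e \in \omega$. A \emph{witness} is a
finite transitive set $E \subseteq X$ such that
$e \in (Z \oplus (F \cup E))'$. Let $\Ccal(c,e)$ be the class of all sets $B$
such that no witness is included in $B$ or disjoint from $B$. We write
$c \qvdash e$ if $\Ccal(c,e)$ is empty.
\end{definition}

The set of witnesses is c.e.\ in $Z \oplus X$. Hence $\Ccal(c,e)$ is a
$\Pi^0_1(Z \oplus X)$ class, and it is $\Pi^0_1(M)$ uniformly in $c$ and $e$.
By compactness, the relation $\qvdash$ is $M$-c.e.

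\begin{lemma}\label{lem:control}
There is an operation $*$ which makes these conditions and this question a
$(Z,M,P)$-control, and such that the second component of $c * e$ is always
included in $R_e$ or disjoint from~$R_e$.
\end{lemma}

\begin{proof}
Let $c = (F,X)$ and $e$ be given. Using $M' \leq_T P$, decide whether
$c \qvdash e$. In each case, we find with the help of $P$ a condition $d$ with
$[d] \subseteq [c]$ which satisfies clause~(b) of
Definition~\ref{def:control}.
\begin{itemize}
\item Suppose that $c \qvdash e$. By compactness, $M$ finds a finite list of
witnesses such that every set includes one of them or is disjoint from one of
them. Let $t$ exceed the elements of $F$, the elements of these witnesses, and
the uses of the corresponding computations. For each
$B \subseteq X \cap [0,t)$, let
\[
X_B = \{ y \in X \setminus [0,t) :
(\forall x \in X \cap [0,t))\, [\, T(x,y) \leftrightarrow x \in B \,] \}.
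\]
These finitely many sets belong to $\Ical$ and partition
$X \setminus [0,t)$. By Lemma~\ref{lem:select}, $P$ finds $B$ such that
$Y = X_B$ is infinite. Take a listed witness $E$ which is included in $B$ or
disjoint from $B$. Then $E \to Y$ or $Y \to E$, so Lemma~\ref{lem:extend}
applies to $d = (F \cup E, Y)$. Every $G \in [d]$ agrees with $F \cup E$ below
$t$, and therefore $e \in (Z \oplus G)'$.

\item Suppose that $c \qvdash e$ fails. By Lemma~\ref{lem:scott}, the class
$\Ccal(c,e)$ contains some $B_j$. Since ``$B_j \in \Ccal(c,e)$'' is a
$\Pi^0_1(M)$ property of $j$, $c$ and $e$, the oracle $M'$ finds such a~$j$. By
Lemma~\ref{lem:select}, $P$ selects an infinite set $Y$ among $X \cap B_j$ and
$X \setminus B_j$. Let $d = (F,Y)$. If some $G \in [d]$ satisfied
$e \in (Z \oplus G)'$, then for large $t$, the set
$(G \setminus F) \cap [0,t)$ would be a witness included in $Y$. This would
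contradict $B_j \in \Ccal(c,e)$.
\end{itemize}
Finally, use $P$ to select an infinite set among $Y \cap R_e$ and
$Y \setminus R_e$, and obtain $c * e$ from $d$ by replacing $Y$ with this set.
Then $[c * e] \subseteq [d]$, so clauses (a) and~(b) hold. The whole procedure
is computable in $P$, uniformly in $c$ and $e$, which gives clause~(c).
\end{proof}

\subsection{Preserving the arithmetic hierarchy}

\begin{proof}[Proof of Theorem~\ref{thm:both}]
Apply Theorem~\ref{thm:order} to the control of Lemma~\ref{lem:control}, with
the starting condition $c = (\emptyset, D)$. We obtain a surjection $g$ and a
set $G \in [c_g]$ such that $Z \pres Z \oplus G$. As $G \in [c]$, it is a
transitive subset of $D$.

Since $g$ is onto, for every $e$ there is a string $\sigma$ with
$G \in [c_\sigma * e]$. In particular, $G \subseteq^* R_e$ or
$G \subseteq^* \omega \setminus R_e$.

To see that $G$ is infinite, fix $k$, and choose $e$ such that, for all sets
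$H$, we have $e \in (Z \oplus H)'$ if and only if $H$ has an element above $k$.
Let $\sigma$ be such that $G \in [c_\sigma * e]$. Like the class of any
condition, $[c_\sigma * e]$ has a member with an element above $k$. By
clause~(b), all its members then have one, and so does~$G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $Z$, let $\Acal$ be the family of all sets arithmetic in $Z$. Apply
Theorem~\ref{thm:both} to the given $Z$-computable instance, paired with the
usual order on $\omega$ in the case of $\coh$, and with a sequence of empty
sets in the case of $\emo$. We obtain a solution $G$ with
$Z \pres Z \oplus G$. Since $\Acal$ is closed under complement, each of its
members belongs to exactly the same classes $\Sigma^0_n$, $\Pi^0_n$ and
$\Delta^0_n$, for $n \geq 1$, relative to $Z \oplus G$ as relative to $Z$.
Thus $G$ preserves the arithmetic hierarchy relative to~$Z$.
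\end{proof}

\end{document}
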